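\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Embedded trees with a wall and the transcendence of their generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simply generated trees with non-negative labels, in which the increments $-1,0,1$ along an edge have weights $1,b,1$. For plane trees with $b=0$ or $b=1$ the generating function is algebraic, and Bouttier, Di Francesco and Guitter asked in 2003 which other spatial branching processes can be solved exactly. We prove that for plane trees there is no other such value of $b$. For unary-binary trees, $d$-ary trees and generic trees of bounded degree there is no such value at all. In all these cases the counting series is transcendental, and it is not D-finite when the weights are rational.

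The proof shows that a D-finite counting series forces the recurrence at the critical point to have a non-constant solution which is holomorphic at infinity. We then rule out this solution by a monodromy argument.
\end{abstract}

\section{Introduction}

Consider a rooted plane tree whose vertices carry integer labels, the labels of two neighbours differing by $-1$, $0$ or $1$. Give a weight $t\varphi_k$ to each vertex with $k$ children, and a weight $b\ge0$ to each edge whose two ends have the same label. Write $T_j(t)$ for the total weight of the trees with root label $j$ and no negative label. With $\varphi(u)=\sum_k\varphi_ku^k$, a decomposition at the root gives
\begin{equation}\label{rec}
T_j=t\,\varphi\big(T_{j-1}+bT_j+T_{j+1}\big)\quad(j\ge0),\qquad T_{-1}=0.
\end{equation}
Throughout, $\varphi$ is a rational function with $\varphi_k\ge0$, $\varphi_0>0$, and $\varphi_k>0$ for some $k\ge2$.

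Without the wall at $-1$, the generating function $T$ solves $T=t\varphi((b+2)T)$ and is algebraic. Let $u_*$ be the positive solution of $u\varphi'(u)=\varphi(u)$ in the disc of convergence of $\varphi$, and set
$$\tau=\frac{u_*}{b+2},\qquad \rho=\frac{\tau}{\varphi(u_*)}.$$
Then $T$ has radius of convergence $\rho$ and $T(\rho)=\tau$, see \cite{FS}. The ratio $T_j(\rho)/\tau$ is the probability that a critical branching random walk started at $j$ never hits the wall.

Bouttier, Di Francesco and Guitter \cite{BDG1,BDG2} discovered that \eqref{rec} can be solved for plane trees, that is for $\varphi(u)=1/(1-u)$, when $b=0$ or $b=1$. For $b=1$ they found
$$T_j=T\,\frac{(1-X^{j+1})(1-X^{j+4})}{(1-X^{j+2})(1-X^{j+3})},$$
where $X$ is an algebraic series. This formula gives the law of distances in random quadrangulations. In the conclusion of \cite{BDG2} they posed the problem of finding which discrete spatial branching processes are integrable in this way. Bousquet-M\'elou \cite{BM} then obtained algebraic series for naturally embedded binary trees. Kuba \cite{Ku} considered a weighted family which contains plane trees with arbitrary $b$, and left it unsolved for $b\notin\{0,1\}$.

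All of this work produces solvable models. As far as we know, no $T_j$ in \eqref{rec} has been proved to be transcendental. Our aim is to supply this negative side of the problem.

Recall that a series is D-finite if it satisfies a linear differential equation with polynomial coefficients. We call the model \emph{solvable} if one of the following holds:
\begin{itemize}
\item some $T_j$, $j\ge0$, is algebraic over $\mathbb C(t)$;
\item $b\in\Q$, $\varphi\in\Q(u)$, and some $T_j$, $j\ge0$, is D-finite.
\end{itemize}

\subsection{Plane trees and quadrangulations}

For plane trees, the two known cases are the only ones.

\begin{thm}\label{plane}
Let $\varphi(u)=1/(1-u)$. The model is solvable if and only if $b\in\{0,1\}$.
\end{thm}

Label the vertices of a rooted planar quadrangulation by their distance to the root vertex. A face is called confluent if its labels read $e,e+1,e,e+1$. The bijection with well-labelled trees \cite{CS} sends these faces to the edges with equal labels. Hence the series of rooted quadrangulations with a rational weight $b\ge0$ per confluent face is D-finite only for $b=0$ and $b=1$.

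\subsection{Trees of bounded degree}

We say that $\varphi$ is \emph{generic} if no solution of $\varphi(u)=\varphi(u_*)$ on the Riemann sphere has even multiplicity. Since $u_*$ is a simple solution, every $\varphi$ of degree one or two is generic. So are $(1+u)^d$ and $1+u^d$. For a polynomial of degree $d$ with $\varphi_1,\dots,\varphi_d$ given, at most $d-1$ values of $\varphi_0$ are non-generic. Indeed $\varphi(u_*)-\varphi_0$ increases strictly with $\varphi_0$, and it would have to be a critical value of $\varphi-\varphi_0$.

\begin{thm}\label{bounded}
If $\varphi$ is a generic polynomial, the model is not solvable for any $b\ge0$.
\end{thm}

For instance, the number of well-labelled binary trees with independent increments $\pm1$ satisfies no linear recurrence with polynomial coefficients. The same holds for Motzkin trees and $d$-ary trees, and for increments $0,\pm1$.

\subsection{General offspring weights}

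Both theorems come from the following one.

\begin{thm}\label{general}
Suppose that the model is solvable. Then
\begin{enumerate}
\item $b<2$;
\item if $\varphi$ is generic of degree $d$, then $\varphi(\infty)$ is finite and $b=2\cos\frac{k\pi}{n+1}$ for some integers $1\le k\le n\le2d$.
\end{enumerate}
\end{thm}

Two situations are left undecided: non-generic $\varphi$ with $b<2$, and the finitely many values of $b$ above when $d\ge2$ and $\varphi(\infty)$ is finite.

\subsection{A criterion at the critical point}

Put $t=\rho-s^2$. We say that $T_j$ is \emph{regular} if it continues holomorphically from small $s>0$ to the sector $|\arg s|<3\pi/2$, $|s|$ small, and if for every $M$ the difference $T_j-T_j(\rho)$ is there a finite linear combination of terms $s^\beta(\log s)^k$ with $\beta>0$, up to $O(|s|^M)$. We shall see that $T_0$ is regular in every solvable model.

\begin{thm}\label{criterion}
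If $T_0$ is regular, there is an even function $\Psi(z)=\tau-cz^{-2}+\cdots$, with $c>0$ and real coefficients, which is holomorphic at $z=\infty$ and satisfies
\begin{equation}\label{inner}
\Psi(z)=\rho\,\varphi\big(U(z)\big),\qquad U(z):=\Psi(z-1)+b\Psi(z)+\Psi(z+1).
\end{equation}
\end{thm}

\begin{prop}\label{rational}
If $\varphi$ is generic, such a function $\Psi$ is rational.
\end{prop}

Let us describe the idea behind Theorem~\ref{criterion}. The recurrence \eqref{rec} is an area-preserving map of the plane. The sequence $(T_j)$ lies on the stable manifold of a fixed point whose multipliers $e^{\pm\delta}$ tend to $1$ as $t\to\rho$. Near the fixed point, $T-T_j$ is roughly proportional to $\delta^2/\sinh^2(\delta j/2)$, which has poles at the multiples of $\omega=2\pi i/\delta$. For complex $t$ the orbit passes close to these poles, and at each passage it is displaced by an amount which is exponentially small in $\im\omega$. We take $\im\omega$ of order $\log|\omega|$, so that the displacement becomes a power of $\delta$ with a rapidly turning phase. A regular function cannot follow this phase, so the displacement has to vanish.

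This displacement is the splitting of separatrices studied since Lazutkin \cite{La}. See Gelfreich and Br\"annstr\"om \cite{GB} for the bifurcation met here, and \cite{BGM} for recent results. We borrow from this theory the formal separatrix, the time--energy coordinates and the use of periodicity. Truncating a divergent series at a growing order goes back to Neishtadt \cite{Ne}. Gelfreich and Sauzin \cite{GS} proved that the formal separatrix of the H\'enon map diverges, and part 1 of Theorem~\ref{general} adapts their use of positivity in the Borel plane. Our maps are in general multivalued, and Proposition~\ref{rational} turns this into an obstruction. Multivaluedness was used in a related way for the Cohen map in \cite{RT}.

\section{Proofs}

Sections~\ref{S:prelim} and~\ref{S:approx} set up the recurrence and an approximate solution. Theorem~\ref{criterion} is proved in Section~\ref{S:criterion}, and Proposition~\ref{rational} independently in Section~\ref{S:rational}. The other theorems are deduced in Section~\ref{S:end}. Positive constants $c,C$ depend only on $\varphi$ and $b$.

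\subsection{The recurrence near the critical point}\label{S:prelim}

Write \eqref{rec} as
\begin{equation}\label{orbit}
x_{j+1}+x_{j-1}=F(x_j,t),\qquad F(x,t):=\varphi^{-1}(x/t)-bx,
\end{equation}
with the positive branch of $\varphi^{-1}$. An \emph{orbit} is a solution of \eqref{orbit}. The function $F$ is holomorphic near $[T_0(\rho),\tau]\times\{\rho\}$ and concave in $x$. It satisfies $F(\tau,\rho)=2\tau$, $F_x(\tau,\rho)=2$ and $F_{xx}(\tau,\rho)=-2\alpha$ with $\alpha>0$. For $0<t\le\rho$ one has $T_j<T$ and $T_j\nearrow T$. Moreover
$$T(\rho-s^2)=p(s)=\tau-\kappa s+O(s^2),$$
where $\kappa>0$ and $p$ is holomorphic at $0$. We define $\lambda=\delta^2$ by $2\cosh\delta=F_x(p(s),\rho-s^2)$. Then $\lambda=2\alpha\kappa s+O(s^2)$ is a local coordinate at $s=0$.

Let $x_j(s,a)$ be the orbit at $t=\rho-s^2$ with $x_{-1}=0$ and $x_0=T_0(\rho)+a$. The first part of the next lemma is classical, see \cite{LS}.

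\begin{lem}\label{start}
\begin{enumerate}
\item $\tau-T_j(\rho)\sim6/(\alpha j^2)$.
\item There is $C_1\ge10$ such that, for $n$ large and $j\le n+1$, the function $x_j$ is holomorphic on $|s|,|a|\le n^{-C_1}$ and stays within $n^{-4}$ of $T_j(\rho)$.
\item $\partial_ax_j(0,0)>0$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_j=\tau-T_j(\rho)$ and $e_j=w_j-w_{j+1}$. By \eqref{orbit},
$$e_{j-1}^2-e_j^2\sim\alpha w_j^2(w_{j-1}-w_{j+1}).$$
Summing gives $e_j^2=O(w_j^3)$, so $w_{j+1}\sim w_j$. Summing again gives $e_j^2\sim\frac23\alpha w_j^3$. Thus $w_{j+1}^{-1/2}-w_j^{-1/2}\to\sqrt{\alpha/6}$, which is part 1.

Let $y_j=x_j-T_j(\rho)$. As long as $|y_j|\le c(j+1)^{-2}$, part 1 gives
$$|y_{j+1}-2y_j+y_{j-1}|\le C(j+1)^{-2}|y_j|+C|s|.$$
Gronwall's inequality for $|y_j|+(j+1)|y_j-y_{j-1}|$ yields $|y_j|\le C(j+1)^C(|s|+|a|)$, and part 2 follows.

Finally let $D_j=\partial_ax_j(0,0)$, so that $D_{j+1}+D_{j-1}=F_x(T_j,\rho)D_j$. By concavity, $w_{j+1}+w_{j-1}\le F_x(T_j,\rho)w_j$. The quantity $D_{j+1}w_j-D_jw_{j+1}$ equals $\tau$ for $j=-1$ and does not decrease as long as $D_j>0$. Part 3 follows by induction.
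\end{proof}

\begin{lem}\label{regular}
If the model is solvable, then $T_0$ is regular.
\end{lem}

\begin{proof}
An algebraic $T_j$ is regular by Puiseux's theorem. In the D-finite case we use, as in \cite{BRS}, the theorem of Andr\'e, Chudnovsky and Katz \cite[Section 3]{An}. It states that a D-finite series with rational coefficients and positive radius of convergence, whose first $n$ coefficients have a common denominator at most $C^n$, satisfies a Fuchsian equation with rational exponents. This applies to $T_j$ when the weights are rational. Near $\rho$, the function $T_j$ is then a finite sum of convergent series multiplied by terms $s^\beta(\log s)^k$. It has a finite limit as $s\searrow0$, so it is regular.

By part 3 of Lemma~\ref{start}, $T_0$ is a holomorphic function of $(s,T_j)$. Hence $T_0$ is regular too.
\end{proof}

\subsection{An approximate solution}\label{S:approx}

Setting $x=p(s)-v$ and replacing $j$ by a complex variable $z$, equation \eqref{orbit} becomes
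\begin{equation}\label{veq}
v(z+1)+v(z-1)-2\cosh(\delta)\,v(z)=G(v(z),\lambda),\qquad G(v,\lambda)=v^2\big(\alpha+O(|v|+|\lambda|)\big).
\end{equation}
We introduce
$$W(z)=\frac{\delta^2}{4\sinh^2(\delta z/2)},\qquad\omega=\frac{2\pi i}{\delta},\qquad r(z)=\min\big(|\omega|,\dist(z,\omega\Z)\big).$$
For $s=0$ this means $W=z^{-2}$, $|\omega|=\infty$ and $\omega\Z=\{0\}$. One has $|W|+|\lambda|\le Cr^{-2}$ and
\begin{equation}\label{D2}
\partial_z^2W^n=n^2\lambda W^n+2n(2n+1)W^{n+1}.
\end{equation}
For a polynomial $P(W,\lambda)$, let $\|P\|$ be the sum of the moduli of its coefficients.

\begin{lem}\label{formal}
Equation \eqref{veq} has a formal solution $v=\sum_{k\ge1}v_k$, where $v_k(W,\lambda)$ is a real homogeneous polynomial of degree $k$ divisible by $W$, $v_1=6W/\alpha$, and $\|v_k\|\le C^kk!^2$.
\end{lem}

\begin{proof}
The function $K(X,\lambda)=(X-\lambda)/(2\cosh\sqrt X-2\cosh\sqrt\lambda)$ is holomorphic at the origin, where it equals $1$. Equation \eqref{veq} reads $(\partial_z^2-\lambda)v=K(\partial_z^2,\lambda)G(v,\lambda)$. It holds in degree $2$ by the choice of $v_1$. Let $K_j$ and $G_i$ be the homogeneous parts of $K$ and $G(v,\lambda)$, and let $\cL=\partial_z^2-\lambda-12W$. In degree $k+1\ge3$ the equation is
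\begin{equation}\label{step}
\cL v_k=(G_{k+1}-12Wv_k)+\sum_{j=1}^{k-1}K_jG_{k+1-j}.
\end{equation}
The right-hand side is divisible by $W^2$ and involves only $v_1,\dots,v_{k-1}$. By \eqref{D2},
$$\cL W^n=(n^2-1)\lambda W^n+2(2n-3)(n+2)W^{n+1}.$$
The second coefficient has modulus at least $6$ and at least twice the first. By induction on $n$, $\cL$ has an inverse of norm at most $1$ from multiples of $W^2$ to multiples of $W$. This defines the $v_k$.

Let $a_k=\|v_k\|/k!^2$ and $A(x)=\sum a_kx^k$. Let $\bar G$ be $G$ with its coefficients replaced by their moduli, and let $g_i=[x^i]\bar G(A(x),x)$. Since $i!\,j!\le(i+j-1)!$ for $i,j\ge1$, we have $\|G_i\|\le(i-1)!^2g_i$. Also $\|\partial_z^2P\|\le7i^2\|P\|$ in degree $i$. So \eqref{step} gives
$$a_k\le g_{k+1}-2\alpha a_1a_k+\sum_{j\ge1}C^jg_{k+1-j}.$$
Therefore $A(x)/x-a_1$ is dominated coefficientwise by the solution $Y$, with $Y(0)=0$, of
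$$Y=\frac{\bar G(x(a_1+Y),x)}{x^2(1-Cx)}-\alpha a_1^2-2\alpha a_1Y.$$
At $x=0$ the right-hand side is $\alpha Y^2$, so $Y$ converges by the implicit function theorem.
\end{proof}

For $m\ge1$ define
$$\Phi(z)=\Phi_m(z,s)=p(s)-\sum_{k\le m}v_k,\qquad R(z)=\Phi(z+1)+\Phi(z-1)-F(\Phi(z),\rho-s^2).$$
The function $\Phi$ is even and $\omega$-periodic. We call $z$ \emph{good} if $|\omega|$ and $\dist(z,\frac12\omega\Z)$ are both at least $3C_0m$, where $C_0$ is a large constant.

\begin{lem}\label{approx}
At good points, uniformly in $m$ and $s$,
$$\Phi=p-\tfrac6\alpha W+O(r^{-4}),\qquad\Phi'=-\tfrac6\alpha W'\big(1+O(r^{-2})\big),\qquad|\Phi''|\le\tfrac1{10}|\Phi'|,$$
$$|R(z)|\le(C_0m/r)^{2m}\min\big(1,e^{2-2\re\delta z}\big).$$
\end{lem}

\begin{proof}
The first line follows from Lemma~\ref{formal} and from $W''/W'=\frac\delta2\big(\tanh\frac{\delta z}2-3\coth\frac{\delta z}2\big)$.

For the second, let $V_\epsilon=\sum_{k\le m}\epsilon^{2k}v_k$ and consider
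$$V_\epsilon(z+\epsilon)+V_\epsilon(z-\epsilon)-2\cosh(\epsilon\delta)V_\epsilon(z)-G(V_\epsilon(z),\epsilon^2\lambda).$$
By Lemma~\ref{formal}, this is holomorphic and bounded by $1$ on $|\epsilon|\le cr/m$, and it vanishes to order at least $2m$ at $\epsilon=0$. Its value at $\epsilon=1$ is $-R(z)$. So $|R|\le(Cm/r)^{2m}$ by Schwarz's lemma. On $\re\delta z\ge1$ one has $r\ge|\omega|/2\pi$, and $R$ is a holomorphic function of $e^{-\delta z}$ with a double zero at the origin. Schwarz's lemma then gives the last factor.
\end{proof}

We say that a pair $(x,x')$ has \emph{phase} $\zeta$ and \emph{energy} $E$ if
$$x=\Phi(\zeta),\qquad x'=\Phi(\zeta+1+\eta),\qquad E=\eta\,\Phi'(\zeta)\Phi'(\zeta+1+\eta),\qquad|\eta|\le\tfrac12.$$
Near good points these are local holomorphic coordinates, and
\begin{equation}\label{area}
dx\wedge dx'=(1+O(\eta))\,d\zeta\wedge dE.
\end{equation}
For an orbit, $\zeta_j$, $\eta_j$ and $E_j$ refer to the pair $(x_j,x_{j+1})$.

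\begin{lem}\label{transport}
Let $I$ be a finite interval of integers such that all points within distance $3$ of $z+I$ are good. Start an orbit at either end $i$ of $I$, with phase $z+i$ and energy $E$. Set
$$B_j=\sum_{l\text{ between }i\text{ and }j}\ \sup_{|\zeta-z-l|\le1}|R\Phi'|(\zeta),\qquad\Delta=\sum_{j\in I}\frac{|E|+B_j}{|\Phi'(z+j)|^2}.$$
If $\Delta\le c$, the orbit is defined on $I$, depends holomorphically on the data, and satisfies
$$\zeta_j=z+j+O(\Delta),\qquad E_j=E\,(1+O(\Delta))+O(B_j).$$
\end{lem}

\begin{proof}
Equation \eqref{orbit} can be written
$$\Phi(\zeta_j+1+\eta_j)-\Phi(\zeta_j+1)=\Phi(\zeta_j-1)-\Phi(\zeta_j-1-\eta_{j-1})-R(\zeta_j).$$
When $R/\Phi'$ and one of $\eta_{j-1},\eta_j$ are small, this determines the other. Multiplying by $\Phi'(\zeta_j)$ gives
\begin{equation}\label{energy}
E_j(1+O(\eta_j))=E_{j-1}(1+O(\eta_{j-1}))-R(\zeta_j)\Phi'(\zeta_j).
\end{equation}
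As long as $\sum|\eta_l|$ stays below a small constant, this yields $|E_j|\le C(|E|+B_j)$, and hence $\sum|\eta_l|\le C\Delta$. For $\Delta$ small this closes an induction along $I$, and both estimates follow.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}\label{S:criterion}

Let $L\to\infty$ and take
$$m=\lceil20\log L\rceil,\qquad y=10C_0m,\qquad N=\lceil\log^2L\rceil.$$
A quantity is \emph{negligible} if it is $O(L^{-M})$ for every $M$, uniformly in the other variables. We write $O(L^{-\infty})$ for such a quantity, and $A\approx B$ if $A-B$ is negligible. By Lemma~\ref{approx}, $|R|\le L^{-40}$ at all good points, and $R$ is negligible at those where $r\ge N/4$.

\subsubsection{The passage near a pole}

Let $|s|\le1/L$, $|E|\le L^{-2}$, $|\re z|\le4$ and $-3N\le\im z\le-y+3$. Start an orbit at time $-N$ with phase $z-N$ and energy $E$. At time $N$, call its phase $\chi(z,s,E)+N$ and its energy $\sigma(z,s,E)$. We omit the argument $E$ when it is zero.

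Here $|\Phi'|\ge cN^{-3}$, so Lemma~\ref{transport} applies with $B_j\le L^{-39}$ and $\Delta=O(N^7(|E|+L^{-39}))$. The functions $\chi$ and $\sigma$ are therefore holomorphic, and $\sigma=E+O(L^{-3})$. By Cauchy's inequality,
\begin{equation}\label{dE}
\partial_E\sigma=1+O(1/L)\qquad\text{for }|E|\le\tfrac12L^{-2}.
\end{equation}
If $\im z\le-N$, the same lemma gives $\sigma(z,s)\approx0$ and $\chi(z,s)\approx z$.

Choose $C_2$ such that $|\omega|\ge L/2$ implies $|s|\le C_2L^{-2}$. Define
$$\cB=\{|\re z|\le2,\ -2N\le\im z\le-y\},\qquad S=\sup\{|\sigma(z,s)|:z\in\cB,\ |s|\le C_2L^{-2}\}.$$

\begin{lem}\label{decay}
If $|\re z|\le1$, $-3N\le\im z\le-3y/2$ and $|s|\le C_2L^{-2}$, then
$$|\sigma(z,s)|\le L^{-20}S+O(L^{-\infty}).$$
\end{lem}

\begin{proof}
We may assume $\im z>-N$. After one step, the orbit which defines $\sigma(\zeta,s)$ has phase $\zeta+1-N$ and negligible energy. Following it up to time $N+1$ and using \eqref{energy} and \eqref{dE}, we get
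$$\sigma(\zeta+1,s)=\sigma(\zeta,s)\big(1+O(L^{-30})\big)+O(L^{-\infty}).$$
By the residue theorem,
$$\sigma(z,s)=\oint\frac{\sigma(\zeta,s)\,d\zeta}{1-e^{-2\pi i(\zeta-z)}},$$
the integral being taken around the rectangle $|\re(\zeta-z)|\le\frac12$, $-2N\le\im\zeta\le-y$. The bottom side is negligible and the top side is $O(e^{-\pi y}S)$. The two vertical sides cancel up to $O(NL^{-30}S)+O(L^{-\infty})$.
\end{proof}

\subsubsection{The stable manifold}

We now view $s$ as a function of $\omega$ on the connected open set
$$\Omega=\{\re\omega>-1,\ \im\omega>y-1,\ L/2<|\omega|<3L\}.$$
There $\re\delta\ge cL^{-2}$ and $-o(1)<\arg s<\pi+o(1)$. Imaginary $\omega$ corresponds to $s>0$.

Since $\re\delta>0$, the fixed point $p$ is a saddle. By Poincar\'e's theorem, its local stable manifold is parametrised by a solution of \eqref{orbit} of the form
$$\Phi_*(z)=p+\sum_{n\ge1}c_ne^{-n\delta z}.$$
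The series converges for $\re\delta z$ large, locally uniformly in $\omega$. This is the expansion used in \cite{BDG1}. The coefficient $c_1\ne0$ is free, and we take it equal to the coefficient of $e^{-\delta z}$ in $\Phi$.

\begin{lem}\label{stable}
The function $\Phi_*$ extends holomorphically to $\omega\in\Omega$, $\re z\ge N/2$, $|\im z|\le1$. The pair $(\Phi_*(z),\Phi_*(z+1))$ has phase $z+O(L^{-20})$ and energy $O(L^{-20})$. Its energy is negligible if $z+[0,\infty)$ stays at distance at least $N/3$ from $\omega\Z$.
\end{lem}

\begin{proof}
All points within distance $3$ of the half-strip are good. Let $q_j=e^{-\re\delta(z+j)}$, so that $\sum_{l\ge j}q_l\le CL^2q_j$. From $W'=-\delta^3\cosh(\delta z/2)/(4\sinh^3(\delta z/2))$ we get
$$cL^{-4}q_j\le|\Phi'(z+j)|\le Cq_j.$$
As $n\to\infty$ with $\omega$ fixed, the pair $(\Phi_*(z+n),\Phi_*(z+n+1))$ has phase $z+n+O(q_n)$ and energy $O(q_n^3)$. Apply Lemma~\ref{transport} backwards from time $n$. By Lemma~\ref{approx}, $B_j\le CL^{-38}q_j^3$, so $\Delta\le CL^{-28}+O(q_n)$. This proves the first two assertions. Under the last hypothesis $B_0$ is negligible.
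\end{proof}

In particular, each $\zeta$ with $\re\zeta\ge N/2+1$ and $|\im\zeta|\le\frac12$ is the initial phase of one of the orbits $(\Phi_*(z+j))_{j\ge0}$. We call it the \emph{stable orbit} from $\zeta$. It is holomorphic in $(\zeta,\omega)$.

\subsubsection{The energy is not displaced}

The next lemma is the only place where the regularity of $T_0$ is used.

\begin{lem}\label{marked}
There are a real number $\zeta^0\sim N$ and a holomorphic function $\zeta(\omega)=\zeta^0+o(1)$ on $\Omega$ such that the stable orbit from $\zeta(\omega)$ starts with negligible energy.
\end{lem}

\begin{proof}
By Lemma~\ref{start}, $T_N(\rho)=\Phi(\zeta^0,0)$ for some real $\zeta^0\sim N$. On the polydisc $|s|,|a|\le N^{-C_1}$ we can solve $x_N(s,a)=\Phi(\zeta,s)$ with $\zeta=\zeta^0+O(1/N)$ holomorphic. The function
$$f(s,a)=x_{N+1}(s,a)-\Phi(\zeta+1,s)$$
is holomorphic and bounded there. We substitute $a=a(s):=T_0(\rho-s^2)-T_0(\rho)$. By regularity, $a(s)$ is holomorphic and $O(L^{-c})$ for $\omega\in\Omega$. This defines $\zeta(\omega)$.

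Suppose first that $\omega$ is imaginary. Then $T_j$ increases to $p$, so $T_j=\Phi_*(z+j)$ for some real $z$ and all large $j$. By \eqref{orbit} this persists as long as $j\ge N$ and $z+j\ge N/2$. If $z+N<N/2$, some $j>N$ would have $\tau-T_j\sim24/(\alpha N^2)$. This is impossible since $T_j\ge T_N$ and $\tau-T_N\sim6/(\alpha N^2)$. As $\Phi$ is increasing on $[N/4,\infty)$, it follows that $(T_j)_{j\ge N}$ is the stable orbit from $\zeta(\omega)$. By Lemma~\ref{stable}, $f(s,a(s))$ is negligible.

By analytic continuation, the stable orbit from $\zeta(\omega)$ starts with the pair $(x_N,x_{N+1})$ for every $\omega\in\Omega$. It remains to see that $f(s,a(s))$ is negligible on all of $\Omega$.

Fix $M$. Expand $f$ in its Taylor series and insert the expansion of $a(s)$. This shows that for $|s|\asymp L^{-2}$ and $|\arg s|\le5\pi/4$, the function $f(s,a(s))$ is within $O(L^{-M})$ of an element of a finite-dimensional space spanned by functions $s^\beta(\log s)^k$. This space can be chosen independent of $L$ and invariant under dilations. On it, in the variable $L^2s$, the supremum over a fixed annular sector and the supremum over a fixed real interval are equivalent norms. Hence $f(s,a(s))=O(L^{-M})$ on $\Omega$.
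\end{proof}

\begin{lem}\label{sigma}
$S$ is negligible.
\end{lem}

\begin{proof}
Fix $z\in\cB$ and an integer $n\in[L,2L]$. By Rouch\'e's theorem there is $\omega=\omega_n\in\Omega$ with $\zeta(\omega)+n-\omega=z$. It satisfies $\omega_n\sim n$ and $\im\omega_n=-\im z+o(1)$. Let $s_n$ be the corresponding value of $s$.

Follow the stable orbit from $\zeta(\omega)$. Its phases have imaginary part $o(1)$, so it passes below the poles $\omega,2\omega,\dots$ Let $\ell\le N$ be the largest integer with $\ell\im\omega\le2N+1$. For $1\le k\le\ell$, the orbit has at some time a phase $k\omega+z_k-N$, with $|\re z_k|\le1$ if $k\ge2$. Let $E_k^-$ be its energy at that time and $E_k^+$ its energy $2N$ steps later. By the periodicity of $\Phi$ and \eqref{dE},
$$E_k^+=\sigma(z_k,s_n)+E_k^-\big(1+O(1/L)\big).$$

Outside these $\ell$ windows $R$ is negligible, and up to the last window $|\Phi'|\ge cL^{-4}$. By Lemmas~\ref{transport} and~\ref{marked} we can take $z_1\approx z$, and
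$$E_1^-\approx0,\qquad E_{k+1}^-=E_k^+\big(1+O(1/L)\big)+O(L^{-\infty}).$$
Finally $E_\ell^+\approx0$ by Lemma~\ref{stable}. The first displacement must therefore be compensated by the later ones. Since $\im z_k\le-3y/2$ for $k\ge2$, Lemma~\ref{decay} gives
\begin{equation}\label{first}
|\sigma(z,s_n)|\le2\sum_{k=2}^\ell|\sigma(z_k,s_n)|+O(L^{-\infty})\le S/L+O(L^{-\infty}).
\end{equation}

Fix $M$. The function $\sigma(z,\cdot)$ is holomorphic and bounded by $1$ on $|s|\le1/L$. On $|s|\le C_2L^{-2}$ it is thus within $O(L^{-M})$ of a polynomial of degree less than $M$. Apply \eqref{first} to $M$ integers $n$ spread evenly over $[L,2L]$. The points $L^2s_n$ converge to distinct limits, so Lagrange interpolation gives $S\le C_M(S/L+L^{-M})$. Hence $S=O(L^{-M})$.
\end{proof}

\subsubsection{The phase is not displaced}

The parameters $s$ and $-s$ give the same recurrence but two different curves. By Lemma~\ref{sigma} the passage preserves both curves. It also preserves the area between them, and this determines the phase.

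\begin{lem}\label{chi}
For $z$ imaginary with $-N\le\im z\le-y-1$, one has $\chi(z,0)\approx z$.
\end{lem}

\begin{proof}
Fix $M\ge3$. Let $s=L^{-M}$, $N'=\lfloor s^{-2/5}\rfloor$ and $\Phi_\pm=\Phi(\cdot,\pm s)$. We first compare the two curves where $|\zeta|\asymp N'$. By Lemma~\ref{approx},
$$\Phi_\pm=\tau-w_\pm+O(|\zeta|^{-4}),\qquad w_\pm:=\pm\kappa s+\tfrac6\alpha W\big|_{\lambda=\pm2\alpha\kappa s}.$$
A direct computation gives $w_+-w_-=O(s^3|\zeta|^4)$ and
$$(w_\pm')^2=\tfrac23\alpha w_\pm^3-2\alpha\kappa^2s^2w_\pm\mp E_*,\qquad E_*:=-\tfrac43\alpha\kappa^3s^3.$$
Since $|\Phi_\pm'|\asymp s^{6/5}$, we can write $\Phi_-(\zeta)=\Phi_+(\theta(\zeta))$ with $\theta=\zeta+O(s^{1/5})$. Subtracting the two differential equations gives
$$\Phi_+'(\theta)^2(\theta'^2-1)=2E_*+O(|\zeta|^{-8})=2E_*\big(1+O(s^{1/5})\big).$$
Now integrate $\theta'-1$ from $\zeta$ to $\zeta+1$. We find that the pair $(\Phi_-(\zeta),\Phi_-(\zeta+1))$ has energy $E_*(1+O(s^{1/5}))$ with respect to $\Phi_+$.

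Start an orbit at time $-N'$ from this pair, with $\zeta=z-N'$. By Lemmas~\ref{transport} and~\ref{sigma} for the parameter $-s$, at time $N'$ it is negligibly close to another such pair. So its energy with respect to $\Phi_+$ is $E_*(1+O(s^{1/5}))$ at both times $\pm N'$. The same holds at times $\pm N$, by Lemma~\ref{transport} for the parameter $s$ with $\Delta=O(s^3N'^7)=O(s^{1/5})$. In other words,
$$\sigma(z',s,E)=E\big(1+O(s^{1/5})\big)\qquad\text{for some }z'=z+O(s^{1/5})\text{ and }E\sim E_*.$$
On the other hand, $\sigma(z',s,E)=\sigma(z',s)+E\,\partial_E\sigma(z',s,0)+O(L^2E^2)$, and $\sigma(z',s)\approx0$. Therefore $\partial_E\sigma(z,s,0)=1+O(s^{1/5})$.

The recurrence preserves $dx\wedge dx'$. By \eqref{area}, $\partial_z\chi\,\partial_E\sigma-\partial_E\chi\,\partial_z\sigma\approx1$ at $E=0$. There $\partial_z\sigma\approx0$ by Lemma~\ref{sigma} and Cauchy's inequality, so $\partial_z\chi(z,s)=1+O(s^{1/5})$. Integrating from $-iN$, where $\chi\approx z$, gives $\chi(z,s)=z+O(Ns^{1/5})$. Finally $\chi(z,0)=\chi(z,s)+O(Ls)$, and $M$ is arbitrary.
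\end{proof}

\subsubsection{Construction of $\Psi$}

From now on $s=0$. For a large constant $h$, let
$$\cD=\{z:\ |z+x|>\max(h,|z|^{1/2})\text{ for all }x\ge0\}.$$
For $z\in\cD$, apply Lemma~\ref{transport} with $\Phi_{10}$, backwards from time $n$ and with zero energy. Here $|R\Phi'|\le C|\zeta|^{-23}$ and $|\Phi'|\asymp|\zeta|^{-3}$. If $d_0$ is the distance from $0$ to $z+[0,\infty)$, then
$$\Delta\le Cd_0^{-15}+C|z|^7d_0^{-22}\le Ch^{-8}.$$
Letting $n\to\infty$ along a subsequence, we obtain a bounded orbit $(x_j(z))_{j\ge0}$, holomorphic on $\cD$, with
\begin{equation}\label{asym}
x_j(z)=\Phi_{10}(z+j)+O(j^{-10}).
\end{equation}

Only one orbit satisfies \eqref{asym}. Indeed, the difference $y_j$ of two of them satisfies $y_j=\sum_{i>j}(i-j)A_iy_i$ with $|A_i|\le13/i^2$ for large $i$. For large $J$ this contracts the norm $\sup_{j\ge J}j^{10}|y_j|$, so $y_j=0$. Hence $x_j(z)=\Psi(z+j)$, where $\Psi:=x_0$. The function $\Psi$ solves \eqref{inner}, is real on the real axis, and satisfies $\tau-\Psi(z)\sim6/(\alpha z^2)$ as $z\to+\infty$.

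For $\re z\ge N/2$ the same construction can be made with $m=\lceil20\log L\rceil$, and $\Delta$ is then negligible. By uniqueness it gives the same function, so $\Psi(z)\approx\Phi(z)$ there.

Let $z$ be imaginary with $-2y\le\im z\le-y-1$, and consider the orbit which defines $\sigma(z,0)$. Since $\Phi$ is even, at time $-N$ it is negligibly close to the orbit $j\mapsto\Psi(-z-j)$. By Lemmas~\ref{sigma} and~\ref{chi}, at time $N$ it is negligibly close to the orbit $j\mapsto\Psi(z+j)$. By Lemma~\ref{transport}, its value at time $0$ is a bounded holomorphic function of the phase and energy at either time $\pm N$, on a polydisc of radius $L^{-2}$. Hence $\Psi(z)\approx\Psi(-z)$. As $y\asymp\log L$, this means that
\begin{equation}\label{super}
\Psi(-i\xi)-\Psi(i\xi)=O(e^{-M\xi})\qquad\text{as }\xi\to+\infty,\text{ for every }M.
\end{equation}

For $h'$ large, $w\mapsto z=-i(w+w^{3/4}+h')$ maps the half-plane $\re w\ge0$ into $\cD\cap(-\cD)$. So $\Psi(z)-\Psi(-z)$ is a bounded holomorphic function of $w$. By \eqref{super} it decays faster than every exponential along the positive axis, and it vanishes by the Phragm\'en--Lindel\"of principle. Thus $\Psi(z)=\Psi(-z)$ on the lower component of $\cD\cap(-\cD)$, and by symmetry on the upper one. The two functions glue into an even bounded holomorphic function on $|z|>h$. This completes the proof of Theorem~\ref{criterion}.\qed

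\subsection{Proof of Proposition~\ref{rational}}\label{S:rational}

Let $\Psi$ be holomorphic on $|z|>h$. Let $\xi_0$ be the infimum of the $\xi$ such that $\Psi$ extends meromorphically from $\re z>h$ to $\re z>\xi$. If $\xi_0=-\infty$, then $\Psi$ is meromorphic on the sphere, hence rational. We assume that $\xi_0$ is finite and derive a contradiction. Write
\begin{equation}\label{A}
A(z):=\Psi(z-1)=U(z)-b\Psi(z)-\Psi(z+1).
\end{equation}

On $\re z>\xi_0$, the $d$ roots $u$ of $\rho\varphi(u)=\Psi(z)$ are locally meromorphic away from a discrete set of branch points. One of them is $U$, which is meromorphic on $\re z>\xi_0+1$ and on $|\im z|>h$. If $U$ extended across every point of the line $\re z=\xi_0+1$, then \eqref{A} would extend $\Psi$ beyond $\xi_0$. So $U$ is branched at some point $z_1$ of this line.

We construct two loops, based at a large real point $z_0$ and avoiding the branch points.

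\begin{itemize}
\item The loop $\gamma_1$ goes towards $z_1$ inside $\re z>\xi_0+1$, turns once around $z_1$ and comes back. It fixes $\Psi(z)$ and $\Psi(z+1)$. It induces a permutation $g$ of the roots, with $gU\ne U$. By \eqref{A} it sends $A$ to $A+gU-U$.

\item Let $\ell$ be the product of the multiplicities of the solutions of $\varphi(u)=\varphi(u_*)$. It is odd because $\varphi$ is generic. The loop $\gamma_2$ goes from $z_0$ to $-z_0$ by $\ell$ half-turns on the circle $|z|=z_0$, follows the image of $\gamma_1$ under $z\mapsto-z$, and comes back the same way. During the half-turns $\Psi$ winds $\ell$ times around $\tau$, so each root $u(z)$ arrives at $-z_0$ as $u(-z)$. Along the reflected loop, $\Psi(z)=\Psi(-z)$ and $A(z)=\Psi(1-z)$ are single-valued. Hence $\gamma_2$ induces the same permutation $g$, and it fixes $A$.
\end{itemize}

Follow $\gamma_1$, then $\gamma_2$ backwards. This fixes every root and sends $A$ to $A+U-g^{-1}U$. Iterating, we obtain the continuations $A+n(U-g^{-1}U)$ for $n\ge1$, and they are all distinct.

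However, both loops lie in some right half-plane $H$. For $k$ large, $\Psi(z+k)$ and $\Psi(z+k+1)$ are holomorphic on $H$. Using \eqref{inner} repeatedly, we see that $A$ is algebraic over the field of meromorphic functions on $H$. It therefore has only finitely many continuations along loops in $H$, a contradiction.\qed

\subsection{Proofs of Theorems~\ref{plane}, \ref{bounded} and~\ref{general}}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{regular}, the function $\Psi$ of Theorem~\ref{criterion} exists.

\emph{Part 1.} Write $\Psi(iw)=\tau+\sum_{k\ge1}c_kw^{-2k}$, where $c_1>0$. Then $\Psi(iw)-\tau$ is the Laplace transform of
$$\psi(\xi)=\sum_{k\ge1}\frac{c_k\,\xi^{2k-1}}{(2k-1)!},$$
which is real, entire and of exponential type. Likewise $U(iw)-u_*$ is the Laplace transform of $\mu(\xi)=(b+2\cos\xi)\psi(\xi)$. Now
$$\rho\varphi(u_*+x)=\tau+\frac{x}{b+2}+\sum_{n\ge2}f_nx^n,\qquad f_n\ge0,\quad f_2>0.$$
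Hence \eqref{inner} becomes the convolution equation
$$\frac{2-2\cos\xi}{b+2}\,\psi(\xi)=\sum_{n\ge2}f_n\,\mu^{*n}(\xi).$$
Let $\xi_1\in(0,2\pi]$ be the first positive zero of the left-hand side. Then $\psi>0$ on $(0,\xi_1)$. If $b\ge2$, then $\mu>0$ almost everywhere on this interval, so the right-hand side is positive at $\xi_1$. This is a contradiction, and so $b<2$.

\emph{Part 2.} By Proposition~\ref{rational}, $\Psi$ and $U$ are rational. They are non-constant and finite at infinity. If $z$ is a pole of $\Psi$ with maximal real part, then $z+1$ is a pole of $U$ but not of $\Psi$. Thus $\varphi(\infty)$ is finite, and $U$ is finite at every pole of $\Psi$.

We now count poles, as in the singularity confinement test of \cite{GRP}. Group the poles of $\Psi$ into maximal runs $z+1,\dots,z+n$. Let $P_k$ be the polar part of $\Psi(z+k+\epsilon)$ at $\epsilon=0$. Then $P_0=P_{n+1}=0$ and
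$$P_{k-1}+bP_k+P_{k+1}=0\qquad(1\le k\le n).$$
So $P_k=r_kP_1$, where $r_0=0$, $r_1=1$ and $r_{k+1}=-br_k-r_{k-1}$, and $n+1$ is the first positive index at which $r$ vanishes. It follows that $b=2\cos\frac{k\pi}{n+1}$ for some $1\le k\le n$. It also follows that all runs have the same length $n$, and that the poles in one run have the same order $q$.

Each run contributes $nq$ to the degree of $\Psi$. It contributes at most $2q$ to the degree of $U$, through the points $z$ and $z+n+1$. Since $\deg\Psi=d\deg U$, we conclude that $n\le2d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{plane} and~\ref{bounded}]
A polynomial is infinite at infinity, which gives Theorem~\ref{bounded}. The function $1/(1-u)$ is generic of degree $1$, so solvability requires $n\le2$, that is $b\in\{0,1\}$. For these two values the $T_j$ are algebraic by \cite{BDG1,BDG2}.
\end{proof}

\end{document}
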